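\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\rank}{\operatorname{rank}}
\begin{document}
\title{\textbf{An elementary approach to isoparametric foliations of $S^n\times S^n$}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Teng Wang's theorem on isoparametric foliations of $S^n\times S^n$ of codimension $1$. The foliations of bi-degree $(2,2)$ are determined directly, without the classification of isoparametric hypersurfaces in spheres. The proof also shows that the original statement needs one correction: $S^{15}\times S^{15}$ carries exactly one foliation of bi-degree $(2,2)$ which is not of Clifford type.
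\end{abstract}

\section{Introduction}

A singular foliation of codimension $1$ of a Riemannian manifold is called isoparametric when its leaves, which are connected by definition, are equidistant and the regular ones have constant mean curvature. On a round sphere, M\"unzner \cite{Mu} showed that the leaves are level sets of a polynomial of degree $1,2,3,4$ or $6$. The classification in degree $4$ took several decades and was finished in a series of long papers, from \cite{CCJ} to \cite{Chi}.

Products of spheres are less well understood. Urbano \cite{U} settled $S^2\times S^2$. The function $\langle x,y\rangle$ on $S^n\times S^n$ appears in \cite{QT,U}, and examples built from Clifford modules appear in \cite{Cui,W}. De Lima and Pipoli \cite{dLP} proved that isoparametric hypersurfaces in products of space forms have constant angle function. The recent classification of Chen, Liu and Yang \cite{CLY} excludes hypersurfaces in products of two spheres.

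Our subject is the main theorem of T. Wang \cite{W}. We assume $n\ge2$ throughout, since lines of irrational slope on $S^1\times S^1$ would violate part (A). A foliation is called trivial if it is pulled back from one factor. The submanifolds $S^n\times\{y\}$ and $\{x\}\times S^n$ are called slices.

\begin{theorem}
Let $\mathcal F$ be a nontrivial isoparametric foliation of $S^n\times S^n$ of codimension $1$.
\begin{itemize}
\item[(A)] The leaves of $\mathcal F$ are the level sets of a bi-homogeneous polynomial of bi-degree $(g,g)$, where $g\in\{1,2,3,4,6\}$. On every slice it restricts to a Cartan--M\"unzner polynomial of degree $g$.
\item[(B)] If $g=1$, then up to an isometry $\mathcal F$ is given by $\langle x,y\rangle$.
\item[(C)] If $g=2$, then up to an isometry $\mathcal F$ is given by
\begin{equation}\label{cliff}
\langle x,y\rangle^2+\sum_{i=1}^{m-1}\langle x,E_iy\rangle^2,
\end{equation}
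where $E_1,\dots,E_{m-1}$ are the generators in an orthogonal representation of $Cl_{m-1}$, or else $n=15$ and $\mathcal F$ is given by $\langle h(x),h(y)\rangle$, where $h:S^{15}\to S^8$ is the octonionic Hopf map.
\end{itemize}
\end{theorem}

For $n\ne15$ this is exactly the theorem of \cite{W}. The last alternative in (C) is missing there, and Lemma \ref{cayley} shows that it cannot be omitted.

The proof of (C) in \cite{W} passes to a quartic on $\R^{2n+2}$, invokes the classification in degree $4$, and examines six families. We use none of this. In bi-degree $(2,2)$ the foliation is described by a family of projections $A(y)$ which is quadratic in $y$. We write down a factorization $A=MM^t$ with $M$ rational in $y$. If $M$ has no poles, it is linear and gives \eqref{cliff}. A dimension count and a short vector bundle argument exclude poles unless $n=7$ or $15$. In these two dimensions a determinant decides what happens.

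Several ideas come from earlier work. Our proof of (A) keeps the plan of \cite{W}, namely a countability argument for the angle followed by restriction to slices. The expansion in Lemma \ref{expand} is modelled on that of Ozeki and Takeuchi \cite{OT}, and obtaining Clifford structures from complex dimension counts is the method of Cecil, Chi and Jensen \cite{CCJ}. Nikolayevsky \cite{N} found linear factorizations of Jacobi operators of Osserman tensors whose rank is at most a third of the dimension. The generic injectivity in Lemma \ref{factor} follows his Lemma 2, and the Cayley plane is an exception in his problem much as $h$ is in ours. Pulling foliations back by maps such as $h$ is a construction studied by Radeschi \cite{R}.

Section \ref{prel} states the results that we quote, and Section \ref{ex} describes the examples. Part (A) is proved in Section \ref{prop}, and parts (B) and (C) in Section \ref{class}.

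\section{Preliminaries}\label{prel}

\subsection{Foliations of codimension $1$}\label{fol}

We use the standard description of a singular Riemannian foliation of codimension $1$ on a compact simply connected manifold \cite{B,AT,L}. The leaves are closed. Exactly two of them, $M_+$ and $M_-$, have codimension at least $2$, and the others are the distance tubes around either one. A geodesic normal to one leaf is normal to every leaf it meets, and runs back and forth between $M_+$ and $M_-$. Put
$$\lambda=\pi/\dist(M_+,M_-),\qquad f=\cos(\lambda\dist(M_+,\cdot)).$$
Then $f$ is smooth, its level sets are the leaves, and $|\grad f|^2=\lambda^2(1-f^2)$. Along every unit speed normal geodesic, $f$ has the form $\cos(\lambda t+t_0)$.

\subsection{Cartan--M\"unzner polynomials}

These are the homogeneous polynomials $\Phi$ on $\R^{n+1}$, of degree $g$ say, with $|\grad\Phi|^2=g^2|x|^{2g-2}$ and $\Delta\Phi=c|x|^{g-2}$. The next lemma combines two classical theorems.

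\begin{lemma}\label{CM}
Let $u$ be a smooth function on $S^n$ with $|\grad u|^2=r^2(1-u^2)$, $r>0$. Suppose that $u^{-1}(\pm1)$ are nonempty submanifolds of codimensions $m_\pm+1\ge2$. Then $r\in\{1,2,3,4,6\}$, $r(m_++m_-)=2(n-1)$, and $u$ is the restriction of a Cartan--M\"unzner polynomial of degree $r$.
\end{lemma}

\begin{proof}
The set $\{|u|<1\}$ is connected and is the product of a level set and an interval, so the regular level sets are connected. By Q.-M. Wang's theorem that transnormal functions on spheres have isoparametric level sets (\cite[Theorem B]{QW}, see also \cite{Mi}), they have constant principal curvatures, say $g$ distinct ones. Their focal submanifolds are $u^{-1}(\pm1)$, which lie at distance $\pi/r$. By M\"unzner \cite{Mu}, this distance is $\pi/g$, we have $g\in\{1,2,3,4,6\}$ and $g(m_++m_-)=2(n-1)$, and $\cos(g\dist(u^{-1}(1),\cdot))$ extends to a Cartan--M\"unzner polynomial of degree $g$. So $g=r$, and this function is $u$.
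\end{proof}

\subsection{Clifford systems on $\R^{16}$}\label{cs}

The following facts are standard \cite{FKM,LM}. Four anticommuting complex structures exist only in dimensions divisible by $8$. On $\R^{16}$ there is a system $P_0,\dots,P_8$ of anticommuting symmetric involutions, unique up to orthogonal conjugation and a common change of sign. It generates all real $16\times16$ matrices, and $P_0\cdots P_8=\pm I$. Put
$$P_u=\sum_i u_iP_i,\qquad h(x)=(\langle P_0x,x\rangle,\dots,\langle P_8x,x\rangle).$$
Then $|h(x)|=|x|^2$, and $h:S^{15}\to S^8$ is the Hopf map. Its fibre over $u$ is the unit sphere of the $(+1)$-eigenspace of $P_u$. In particular these eigenspaces cover $\R^{16}$.

\subsection{Two facts from topology}\label{top}

Let $\gamma$ be the tautological line bundle over a real projective space, and let $\varphi(m)$ be the number of integers $0<j<m$ with $j\equiv0,1,2,4\pmod 8$.
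\begin{itemize}
\item[1.] (Adams \cite[Theorem 7.4]{A}) If $l\gamma$ is trivial over $\R P^{m-1}$, then $2^{\varphi(m)}$ divides $l$.
\item[2.] (Hopf \cite{H}) If there is a bilinear map $\R^r\times\R^s\to\R^t$ without zero divisors, then $\binom tj$ is even for $t-r<j<s$. Since $\binom{10}8=45$, there is no such map $\R^7\times\R^9\to\R^{10}$.
\end{itemize}

\section{Examples of Bi-degree $(2,2)$}\label{ex}

\subsection{Admissible polynomials and Clifford type}

Let $V$ and $W$ be Euclidean spaces of dimension $l=n+1$. A polynomial of bi-degree $(2,2)$ on $V\times W$ can be written as
$$F(x,y)=\langle A(y)x,x\rangle=\langle B(x)y,y\rangle$$
with symmetric $A(y)$ and $B(x)$. We call $F$ \emph{admissible} if $A(y)$ and $B(x)$ are projections for all unit $x,y$. Their ranks are then constant, and averaging $F$ over $S^n\times S^n$ shows that they are equal. We denote this rank by $m$ and require $0<m<l$. On $S^n\times S^n$ we have $|\grad F|^2=8F(1-F)$ and $\Delta F=4(m-lF)$, so $F$ is isoparametric. The complement $F^c=|x|^2|y|^2-F$ is admissible of rank $l-m$ and has the same level sets there.

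A \emph{linear section} of $F$ is a linear map $E:W\to V$ with $Ey\in\im A(y)$ for all $y$. We say that $F$ is of \emph{Clifford type} if
$$F=\sum_{i=1}^m\langle x,E_iy\rangle^2,\qquad E_i^tE_j+E_j^tE_i=2\delta_{ij}I.$$
Such an $F$ is admissible, with linear sections $E_i$. Identifying $W$ with $V$ by $E_m$ turns it into \eqref{cliff}.

\subsection{An example on $S^{15}\times S^{15}$}

Define
$$F_\pm(x,y)=\tfrac12\big(|x|^2|y|^2\pm\langle h(x),h(y)\rangle\big).$$
Here $A(y)=\frac12(|y|^2I\pm P_{h(y)})$, and similarly for $B$, so $F_+$ and $F_-=F_+^c$ are admissible of rank $8$. Their level sets are the preimages under $h\times h$ of those of $\langle u,v\rangle$ on $S^8\times S^8$. They are therefore connected, and they form an isoparametric foliation with $g=2$. The terms of bi-degree $(2,2)$ in $|h(x+y)|^2=|x+y|^4$ give
\begin{equation}\label{nine}
F_-(x,y)+\langle x,y\rangle^2=\sum_{i=0}^8\langle x,P_iy\rangle^2.
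\end{equation}

\begin{lemma}\label{cayley}
The linear sections of $F_+$ are the multiples of $I$, and $F_-$ has no nonzero linear section. The foliation defined by $F_\pm$ is not isometric to one defined by \eqref{cliff}.
\end{lemma}

\begin{proof}
A linear section $E$ of $F_\pm$ maps the $(+1)$-eigenspace of $P_u$ into its $(\pm1)$-eigenspace for every $u\in S^8$. Using this for $u$ and $-u$ gives $P_uE=\pm EP_u$. With the upper sign $E$ is a scalar. With the lower sign $E$ anticommutes with $P_0\cdots P_8=\pm I$, so $E=0$.

Clifford type is preserved by isometries of $S^{15}\times S^{15}$. Suppose that $\sum\langle x,E_iy\rangle^2$ defines the same foliation. Its zero set meets the slices in great spheres. The only leaves with this property are $\{F_+=0\}$ and $\{F_-=0\}$, since the others meet the slices in copies of $S^7\times S^7$. So the $E_i$ are eight independent linear sections of $F_+$ or of $F_-$, a contradiction.
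\end{proof}

\begin{remark}
We have $4F_+=(|x|^2+|y|^2)^2-|h(x)-h(y)|^2$, so this example belongs to Case II of \cite[Section 5.2]{W}, with Clifford system $\mathrm{diag}(P_i,-P_i)$. That case takes $\mathrm{diag}(I,-I)$ to be a member of the system, which is not possible here.
\end{remark}

\section{Properties of Isoparametric Foliations of $S^n\times S^n$}\label{prop}

Let $M_\pm$, $\lambda$ and $f$ be attached to $\mathcal F$ as in Subsection \ref{fol}. The assumption on the mean curvature will not be needed.

\begin{lemma}\label{angle}
There are constants $a,b>0$ such that the two components of every unit normal vector of every leaf have lengths $a$ and $b$.
\end{lemma}

\begin{proof}
Let $a,b$ be these lengths at a regular point. The normal geodesic through it is $(c_1(at),c_2(bt))$, where $c_1,c_2$ are great circles of period $2\pi$. Approximate the function $f(c_1(\cdot),c_2(\cdot))$ on the torus by trigonometric polynomials. This exhibits $\cos(\lambda t+t_0)$ as a uniform limit on $\R$ of linear combinations of the functions $e^{i(ja+kb)t}$ with $j,k\in\mathbb Z$. Its product with $e^{-i\lambda t}$ has nonzero mean value, so $ja+kb=\lambda$ for some $j,k$.

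Only countably many points of the circle $a^2+b^2=1$ satisfy such an equation. The regular set is connected, so $(a,b)$ is constant on it. The normal vectors of $M_\pm$ are velocities of the same geodesics, so they give the same $(a,b)$. Finally, if $ab=0$, then $f$ depends on one factor only and $\mathcal F$ is trivial.
\end{proof}

\begin{proof}[Proof of (A)]
Let $m_\pm+1$ be the codimensions of $M_\pm$. By Lemma \ref{angle}, no nonzero normal vector of $M_\pm$ is orthogonal to a slice, so $M_\pm$ are transversal to all slices. The function $u=f(\cdot,y)$ satisfies $|\grad u|^2=(a\lambda)^2(1-u^2)$. It is not constant, since no slice lies in $M_\pm$. Hence its extreme values are $\pm1$, and they are attained on submanifolds of codimensions $m_\pm+1$. Lemma \ref{CM} applies to $u$, and likewise to $f(x,\cdot)$. Both are therefore Cartan--M\"unzner polynomials of the same degree
$$g=\frac{2(n-1)}{m_++m_-}\in\{1,2,3,4,6\}.$$
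Choose points $x_j\in S^n$ and forms $\ell_j$ of degree $g$ such that $p=\sum_jp(x_j)\ell_j$ for every form $p$ of degree $g$. Then $f(x,y)=\sum_j\ell_j(x)f(x_j,y)$, which is the restriction of a polynomial $\Phi$ of bi-degree $(g,g)$.
\end{proof}

\section{Classification in Bi-degrees $(1,1)$ and $(2,2)$}\label{class}

\subsection{The case of bi-degree $(1,1)$}

Here $\Phi=\langle x,Ey\rangle$ for some matrix $E$. The Cartan--M\"unzner equation in $x$ says that $|Ey|=1$ for unit $y$. So $E$ is orthogonal, which proves (B).

\subsection{The case of bi-degree $(2,2)$}

The matrix of a quadratic Cartan--M\"unzner polynomial is an involution. Hence $F=\frac12(|x|^2|y|^2+\Phi)$ is admissible, and (C) follows from the next statement.

\begin{proposition}\label{main}
If $F$ is admissible, then $F$ or $F^c$ is of Clifford type, or $l=16$ and $F=F_\pm$ in suitable orthonormal coordinates on $V$ and $W$.
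\end{proposition}

Put $k=l-m$. After exchanging $F$ and $F^c$ if necessary, we assume $m\le k$. Fix a unit vector $y_0\in W$ and put
$$V_1=\im A(y_0),\qquad V_0=\ker A(y_0),\qquad Z=y_0^\perp.$$
These spaces have dimensions $m$, $k$ and $l-1$. We write $y=sy_0+z$ with $z\in Z$.

\begin{lemma}\label{expand}
There are maps $D=D_z$ and $C=C_z$ from $V_1$ to $V_0$, linear and quadratic in $z$ respectively, such that
\begin{gather}
A(y)=\begin{bmatrix}|y|^2I-D^tD&(sD+C)^t\\ sD+C&DD^t\end{bmatrix},\label{block}\\
CD^t+DC^t=0,\qquad CC^t=D(|z|^2I-D^tD)D^t.\label{rel}
\end{gather}
The bilinear map $\mu:V_1\times V_0\to Z$ defined by $\langle\mu(e,x),z\rangle=\langle D_ze,x\rangle$ satisfies $|\mu(e,x)|=|e||x|$.
\end{lemma}

\begin{proof}
Expand $A(y)^2=(s^2+|z|^2)A(y)$ in powers of $s$. The coefficients of $s^3$ and $s^2$ give \eqref{block}. The lower right blocks of the coefficients of $s$ and $1$ give \eqref{rel}. By \eqref{block} we have $B(e+x)y_0=|e|^2y_0+\mu(e,x)$. Since $B(e+x)^2=|e+x|^2B(e+x)$, this vector has squared length $(|e|^2+|x|^2)|e|^2$.
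\end{proof}

For $0\ne e\in V_1$, put $\mu_e=\mu(e,\cdot)$ and $R_e=\im\mu_e$. Then $\dim R_e=k$, $D_ze=\mu_e^tz$, and $\mu_e\mu_e^t$ is $|e|^2$ times the projection onto $R_e$. Thus $D_ze=0$ exactly when $z\in R_e^\perp$, and
\begin{equation}\label{iso}
\langle D_be,D_ze\rangle=|e|^2\langle b,z\rangle\qquad(b\in R_e,\ z\in Z).
\end{equation}
The upper left block of \eqref{block} shows that
\begin{equation}\label{meet}
V_1\cap\im A(y)=\ker D_z\qquad(y\neq0).
\end{equation}

\begin{lemma}\label{factor}
\begin{itemize}
\item[1.] $D_z$ is injective for generic $z$.
\item[2.] A linear section of $F$ is determined by its value at $y_0$.
\item[3.] There is a skew-symmetric matrix $\omega$ of rational functions of $z$, homogeneous of degree $1$, with
\begin{equation}\label{omega}
C=D\omega,\quad\omega^2=D^tD-|z|^2I,\quad A=MM^t,\quad M=\begin{bmatrix}sI-\omega\\D\end{bmatrix}.
\end{equation}
If $\omega$ is a polynomial, then $F$ is of Clifford type.
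\end{itemize}
\end{lemma}

\begin{proof}
1. The set $\mathcal I=\{([e],z):D_ze=0\}$ is a vector bundle over $P(V_1)$ with fibres $R_e^\perp$. Its dimension is $2m-2<l-1$, so its image in $Z$ has measure zero.

2. Suppose $Ey_0=0$. Then $Ez\in\im A(sy_0+z)$ for all $s$, and $s\to\infty$ gives $Ez\in V_1$. By \eqref{meet}, $Ez\in\ker D_z$. So $E=0$ by part 1.

3. Put $\omega=-C^tD(D^tD)^{-1}$. The first equation in \eqref{rel} gives $C=D\omega$. Substituting this in \eqref{rel} and cancelling $D$ and $D^t$, we obtain $\omega^t=-\omega$ and the formula for $\omega^2$. It follows that $MM^t=A$ and $M^tM=|y|^2I$. If $\omega$ is a polynomial, then $M$ is linear in $y$. For an orthonormal basis $(e_i)$ of $V_1$, the maps $E_iy=M(y)e_i$ then exhibit $F$ as being of Clifford type.
\end{proof}

From now on we assume that neither $F$ nor $F^c$ is of Clifford type. So $\omega$ is not a polynomial, whatever the choice of $y_0$. In the next lemma all maps and inner products are extended complex linearly, and $e$ is called null if $e\neq0$ and $\langle e,e\rangle=0$.

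\begin{lemma}\label{count}
We have $k\le2m-4$. If $(m,k)=(7,9)$, then $\rank\mu_e=5$ for every null vector $e\in V_1\otimes\mathbb C$.
\end{lemma}

\begin{proof}
Let $q$ be the least common denominator of the entries of $\omega$, and put $\Omega=q\omega$. At a generic point of the complex hypersurface $\{q=0\}$ the matrix $\Omega$ is nonzero and skew-symmetric, so its rank is at least $2$. By \eqref{omega} it satisfies $\Omega^2=0$ and $D\Omega=0$ there. Hence its image lies in $\ker D_z$, and the nonzero vectors of this image are null. The complex variety
$$\{(e,z):e\text{ is null},\ D_ze=0\}$$
therefore has dimension at least $(l-2)+2=l$.

On the other hand, the null vectors form a variety of dimension $m-1$, and the fibre over $e$ has dimension $l-1-\rank\mu_e$. So $\rank\mu_e\le m-2$ for some null $e$. But $\mu$ has no real zero divisors, so $\ker\mu_e$ contains no nonzero real vector. It thus meets its conjugate trivially, and $\rank\mu_e\ge k/2$ for every $e\ne0$. This gives $k\le2m-4$.

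If $(m,k)=(7,9)$, all ranks are at least $5$. The dimension $l$ can then be reached only if the rank equals $5$ on a $6$-dimensional set of null vectors. As the null cone is irreducible of dimension $6$, the rank is $5$ on all of it.
\end{proof}

\begin{lemma}\label{three}
The pair $(m,k)$ is $(4,4)$, $(8,8)$ or $(7,9)$.
\end{lemma}

\begin{proof}
Let $e\in V_1$ and $x\in V_0$ be unit vectors and let $z=\mu(e,x)$. Then $D_ze=x$ and $D_z^tx=e$, so \eqref{block} gives $F(e,z)=0$ and $F(x,z)=1$. That is, $z\in\ker B(e)$ and $z\in\im B(x)$. Regard $\ker B$ and $\im B$ as vector bundles over $P(V)$. We have shown that $\mu$ induces isomorphisms
$$\ker B\cong k\gamma\ \text{ over }P(V_1),\qquad\im B\cong m\gamma\ \text{ over }P(V_0).$$
Since $m\le k$, a path of rotations moves $P(V_1)$ into $P(V_0)$. So $\im B\cong m\gamma$ over $P(V_1)$ as well. Thus $l\gamma\cong\ker B\oplus\im B$ is trivial over $\R P^{m-1}$, and $2^{\varphi(m)}$ divides $l$.

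By Lemma \ref{count}, $2m\le l\le3m-4$, and in particular $m\ge4$. For $m=4,\dots,9$ the number $2^{\varphi(m)}$ is $4,8,8,8,8,16$, and for $m\ge10$ it exceeds $3m-4$. Only the three stated pairs remain.
\end{proof}

This proves (C) for $n\ne7,15$. Two cases are left.

\medskip
\noindent\textbf{Case I}, $m=k\in\{4,8\}$. We show that $m=8$ and $F=F_\pm$.

Passing to $F^c$ replaces $(D,C)$ by $(-D^t,-C^t)$, and hence $\omega$ by the transpose of $\omega'=CD^{-1}=D\omega D^{-1}$. So $\omega'$ is also skew-symmetric and not a polynomial. Let $q,q'\in\R[z]$ be the least common denominators of $\omega$ and $\omega'$. We claim that
\begin{equation}\label{div}
(qq')^2\ \text{ divides }\ \det D.
\end{equation}
Let $p$ be an irreducible polynomial, with multiplicities $j$ in $q$ and $j'$ in $q'$. Let $\mathcal O$ be the localization of $\R[z]$ at $p$, a discrete valuation ring. Put $\Lambda=\mathcal O^m$ and $\Lambda'=D^{-1}\mathcal O^m$. Since $D$, $D\omega$ and $\omega^2$ are polynomials,
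$$\Lambda\subset\Lambda+\omega\Lambda\subset\Lambda'\cap\omega^{-1}\Lambda'\subset\Lambda'.$$
The length of $(\Lambda+\omega\Lambda)/\Lambda$ is the largest pole order of a minor of $\omega$. It is at least $2j$, because the square of each entry of a skew-symmetric matrix is a minor. The last quotient in the chain is isomorphic to $(\Lambda'+\omega\Lambda')/\Lambda'$. It has length at least $2j'$, because the matrix of $\omega$ in the basis of $\Lambda'$ given by $D^{-1}$ is $\omega'$. The length of $\Lambda'/\Lambda$ is the multiplicity of $p$ in $\det D$, so \eqref{div} follows.

By \eqref{omega}, the operator norm of $\omega$ is at most $|z|$ for real $z$. So $q\omega$ vanishes at all real zeros of $q$. Since $q$ and $q\omega$ have no common factor, $q$ is neither a linear form nor an indefinite quadratic form. The same holds for $q'$. As $\det D$ has degree $m\le8$, it follows from \eqref{div} that $m=8$, that $q$ and $q'$ are semidefinite quadratic forms, and that $\det D$ is a constant multiple of $(qq')^2$.

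The real zero set of $\det D$ is therefore $\ker q\cup\ker q'$, and it is also $\bigcup_eR_e^\perp$. Each $R_e^\perp=\im(|e|^2I-\mu_e\mu_e^t)$ lies in one of the two kernels. Both alternatives are polynomial conditions on $e$, so one of them holds for all $e$. Thus the zero set is a linear subspace $U$, say $U=\ker q$. Its orthogonal complement $N\neq0$ lies in every $R_e$, and \eqref{iso} gives
\begin{equation}\label{anti}
D_b^tD_z+D_z^tD_b=2\langle b,z\rangle I\qquad(b\in N,\ z\in Z).
\end{equation}

Next we show that $D_a=0$ for $a\in U$. Fix a unit vector $b_1\in N$. By \eqref{anti}, $D_{b_1}$ is orthogonal and $X=D_{b_1}^tD_a$ is skew-symmetric. The polynomial $\det(tI+X)=\pm\det D_{a+tb_1}$ is divisible by $q(a+tb_1)^2=t^4q(b_1)^2$, so $\dim\ker D_a\ge4$. The $14$-dimensional bundle $\mathcal I$ thus maps onto $U$ with fibres of dimension at least $3$. Hence $\dim U\le11$ and $\dim N\ge4$. Extend $b_1$ to an orthonormal basis $(b_i)$ of $N$. By \eqref{anti}, the maps $D_{b_1}^tD_{b_i}$ for $i=2,3,4$ are complex structures which anticommute with each other and with $X$. On $\im X$ the map $X(-X^2)^{-1/2}$ is a fourth such structure. So $8$ divides $\rank X\le4$, and $D_a=0$.

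Consequently $R_e^\perp=U$ for all $e$, and $\dim N=8$. Moreover $D_z$ is always zero or invertible. Since $y_0$ was arbitrary, \eqref{meet} shows that any two of the spaces $\im A(y)$ coincide or meet trivially. By \eqref{anti}, the matrices
$$P_0=\begin{bmatrix}I&0\\0&-I\end{bmatrix},\qquad P_i=\begin{bmatrix}0&D_{b_i}^t\\D_{b_i}&0\end{bmatrix}\quad(1\le i\le8)$$
form a system as in Subsection \ref{cs}. For a unit vector $b\in N$ we have $C_b=0$ by \eqref{rel}, and \eqref{block} becomes
$$2A(\cos\theta\,y_0+\sin\theta\,b)-I=P_u,\qquad u=(\cos2\theta,\ \sin2\theta\,b)\in S^8.$$
So the $(+1)$-eigenspace of each $P_u$ is one of the spaces $\im A(y)$. These eigenspaces cover $V$, so conversely every $\im A(y)$ is one of them. Therefore
$$2A(y)-|y|^2I=\sum_{i=0}^8\langle Q_iy,y\rangle P_i,\qquad 2B(x)-|x|^2I=\sum_{i=0}^8\langle P_ix,x\rangle Q_i$$
for some symmetric matrices $Q_i$. The last expression is an involution for unit $x$, and $h$ maps onto $S^8$. Hence the $Q_i$ are anticommuting involutions. By uniqueness, $Q_i=\pm P_i$ with a common sign in suitable coordinates on $W$. Thus $F=F_\pm$, and Proposition \ref{main} is proved for $m=k$.

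\medskip
\noindent\textbf{Case II}, $(m,k)=(7,9)$. We obtain a contradiction by adding one square to $F$ and applying Case I.

Let $e_1,e_2\in V_1$ be orthonormal. By Lemma \ref{count}, $K=\ker\mu_{e_1+ie_2}$ has dimension $4$. The injective maps $\mu_{e_1}$ and $\mu_{e_2}$ send $K\oplus\overline K$ onto the same $8$-dimensional space. So $R_{e_1}+R_{e_2}$ has dimension at most $10$, and it contains $R_e$ for all $e$ in the span of $e_1,e_2$. Thus any two of the $9$-dimensional spaces $R_e$ meet in dimension at least $8$. Such a family either lies in one $10$-dimensional space or has a common $8$-dimensional subspace $N$. Hopf's theorem excludes the first alternative.

Let $U=N^\perp\subset Z$, so that $\dim U=7$. The $U$-components of the maps $\mu_e$ form a linear space of maps of rank one. They therefore have a common image or a common kernel. A common image is again excluded by Hopf's theorem, so they have a common kernel $v^\perp$, where $v\in V_0$ is a unit vector. Then $\mu_e(v^\perp)=N$, and $e\mapsto\mu(e,v)$ is an isometry $V_1\to U$, by which we identify these two spaces. For $z=a+b$ with $a\in U$ and $b\in N$, we obtain
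$$D_ze=\langle a,e\rangle v+D_be,\qquad D_be\perp v,\qquad|D_be|=|b||e|.$$
By \eqref{omega}, $\omega^2=aa^t-|a|^2I$. As $\omega$ is real and skew-symmetric, $\omega a=0$.

For an orthonormal basis $(e_i)$ of $V_1$, the seven isometries $L_i:N\to v^\perp$, $L_ib=D_be_i$, satisfy $L_i^tL_j+L_j^tL_i=2\delta_{ij}I$. So does the eighth isometry $L_8=L_7(L_7^tL_1)\cdots(L_7^tL_6)$ together with them, since a product of five or six anticommuting orthogonal complex structures is skew-symmetric. Hence $D_b^tL_8b=0$. Define an isometry $E:W\to V$ by
$$E(sy_0+a+b)=-a+sv+L_8b.$$
Then
$$M(y)^tEy=-(sI+\omega)a+D_z^t(sv+L_8b)=-sa+sa=0,$$
so $F(Ey,y)=0$ for all $y$. In other words $Ey\in\ker A(y)$, and $E^tx\in\ker B(x)$. It follows that $G=F+\langle x,Ey\rangle^2$ is admissible of rank $8$ and has $E$ as a linear section. Case I leaves three possibilities.
\begin{itemize}
\item[1.] $G=\sum_{i=1}^8\langle x,E_iy\rangle^2$ is of Clifford type. By part 2 of Lemma \ref{factor}, $E=\sum c_iE_i$ with $\sum c_i^2=1$. After an orthogonal change of the $E_i$ we have $E=E_8$, so $F$ is of Clifford type.
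\item[2.] $G^c=\sum_{i=1}^8\langle x,E_iy\rangle^2$ is of Clifford type. Then $Ey\perp E_iy$ for all $y$, so $F^c=G^c+\langle x,Ey\rangle^2$ is of Clifford type.
\item[3.] $G=F_\pm$ in suitable coordinates. By Lemma \ref{cayley}, $G=F_+$ and $E=\pm I$. Then $F^c=F_-+\langle x,y\rangle^2$ is of Clifford type by \eqref{nine}.
\end{itemize}
Each of these contradicts our assumption. This completes the proof of Proposition \ref{main}, and of the Theorem. \qed

\end{document}
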